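\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\id}{id}

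\title{Flow lines of the Gaussian free field are covariant under all conformal maps at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Imaginary geometry} studies the flow lines of the formal vector field $e^{ih/\chi}$, where $h$ is a Gaussian free field and $\chi>0$. An \emph{imaginary surface} is an equivalence class of pairs $(U,h)$ under the rule $h\mapsto h\circ\phi^{-1}-\chi\arg(\phi^{-1})'$, with $\phi$ conformal. Flow lines are known to respect this rule for each fixed $\phi$, outside a null event which depends on $\phi$. We show that they can be defined so that a single null event serves for all such maps on all subdomains. Flow lines are therefore attached to the surface itself, and are preserved by coordinate changes which depend on the field in an arbitrary way.

We deduce this from a general theorem: every local observable which is covariant under each fixed conformal map has a version which is covariant under all of them. For Liouville quantum gravity, this theorem recovers the simultaneous covariance of the area measure and of the metric, and shows conversely that every conformal map which preserves the measure preserves the field. The proof uses Werner's measure on self-avoiding loops in the role of a Haar measure.
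\end{abstract}

\tableofcontents

\section{Introduction}

Fix $\kappa\in(0,4)$ and put $\chi=2/\sqrt\kappa-\sqrt\kappa/2$. The \emph{flow line} of a smooth function $h$ from a point $z$ is the solution of $\eta'=e^{ih(\eta)/\chi}$ with $\eta(0)=z$. \emph{Imaginary geometry} is the theory of these curves when $h$ is a Gaussian free field (GFF). The equation then has no literal meaning, since $h$ is only a distribution. One instead couples $h$ with an SLE$_\kappa$-type curve whose winding is recorded by the boundary values of $h$ along it, and proves that the curve is a function of the field. This was carried out for curves started on the boundary in \cite{Dub,She,MS1}, and for curves started in the interior in \cite{MS4}. We consider the interior curves, from which space-filling SLE is built.

A conformal map $\phi\colon U\to\phi(U)$ carries the flow lines of a smooth function $h$ to those of
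\begin{equation}\label{eq:rule}
h^\phi:=h\circ\phi^{-1}-\chi\arg(\phi^{-1})'.
\end{equation}
For this reason Miller and Sheffield \cite[Section 1.2]{MS4} define an \emph{imaginary surface} to be an equivalence class of pairs $(U,h)$ under \eqref{eq:rule}. The formula makes sense exactly when $\phi'$ has a holomorphic logarithm. We call such maps \emph{untwisted}; on a simply connected domain every conformal map is untwisted. Adding $2\pi\chi$ to $h$ has no effect on flow lines, so we regard $h$ as an element of $\cI(U):=\cD'(U)/2\pi\chi\ZZ$.

A flow line of the GFF is only defined up to a null event, and the rule \eqref{eq:rule} is only known to hold almost surely for each fixed $\phi$. There are uncountably many maps, so it does not follow that the flow lines belong to the equivalence class. Nor does it follow that the rule may be used with a map chosen after looking at $h$. For maps defined on the whole of one simply connected domain, one can sidestep the question by transporting everything from the disk. That device gives no control over maps defined on subdomains, which are the ones that arise when surfaces are cut and glued.

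The corresponding question has been answered for two objects in Liouville quantum gravity (LQG). Sheffield and Wang \cite{SW} proved that the area measure is covariant under all conformal maps simultaneously, and Devlin \cite{Dev} proved this for the subcritical LQG metric. These are the closest earlier results. Both proofs start from an explicit approximation by mollified fields and show that it converges uniformly over conformal maps. Flow lines are constructed through a coupling and not through such an approximation, and to our knowledge the question has remained open for them. We answer it with an argument which needs no approximation, and which applies to every local covariant observable.

\subsection{Axioms for local covariant observables}\label{sec:axioms}

A \emph{domain} is a nonempty connected open subset of $\CC$, and an \emph{embedding} is an injective holomorphic map between domains. Fix one of two classes of embeddings, either all of them or the untwisted ones, and call its members \emph{admissible}. Each class contains the inclusions and is closed under composition and inversion. Let $\Emb(V,U)$ be the set of admissible embeddings $V\to U$, with the topology of local uniform convergence.

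A \emph{conformal type} $\sX$ consists of a standard Borel space $\sX(U)$ for each domain $U$, and a pullback $f^*\colon\sX(U)\to\sX(V)$ for each $f\in\Emb(V,U)$, subject to two axioms.
\begin{enumerate}[label=\Roman*.,ref=\Roman*]
\item\label{ax:comp} \textbf{Composition.} We have $\id^*=\id$ and $(f\circ g)^*=g^*f^*$.
\item\label{ax:meas} \textbf{Measurability.} The map $(f,x)\mapsto f^*x$ is Borel on $\Emb(V,U)\times\sX(U)$.
\end{enumerate}
We write $x|_V$ for the pullback under an inclusion $V\subset U$. The type is \emph{separated} if it also satisfies the following.
\begin{enumerate}[resume,label=\Roman*.,ref=\Roman*]
\item\label{ax:sep} \textbf{Separation.} If $x|_W=x'|_W$ for every domain $W$ with compact closure in $U$, then $x=x'$.
\end{enumerate}
Fields, measures, length metrics and closed families of curves are all examples.

An \emph{observable} from a type $\sX$ to a type $\sY$ is any family of Borel maps $F_U\colon\sX(U)\to\sY(U)$, indexed by domains. A random element $x$ of $\sX(U)$ is \emph{compatible} with $F$ if, for every domain $V$ and every deterministic $f\in\Emb(V,U)$,
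\begin{equation}\label{eq:compatible}
F_V(f^*x)=f^*F_U(x)\qquad\text{almost surely.}
\end{equation}
For inclusions, \eqref{eq:compatible} is the usual locality property. For bijections, it is the usual conformal covariance. The null event may depend on $V$ and $f$.

\subsection{Outline of main results}

Call a random field $h$ on $U$ \emph{GFF-like} if, on each domain $W$ with compact closure in $U$, its law is absolutely continuous with respect to that of a zero-boundary GFF on a disk containing $\overline W$. We use the same word for the class of $h$ in $\cI(U)$. This covers the GFF with given boundary data and the whole-plane GFF modulo $2\pi\chi$. A \emph{ray} in $U$ is a continuous path $[0,1)\to U$, taken up to monotone reparametrization, which is not contained in a compact subset of $U$. If $\phi$ is defined on $V\subset U$, then $h^\phi$ means $(h|_V)^\phi$.

\begin{thm}\label{thm:flow}
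For each domain $U$ there are a Borel set $R_U\subset\cI(U)\times U$ and a Borel map which assigns to each $(h,z)\in R_U$ a ray $\bar\eta^U_z(h)$ in $U$ started from $z$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $h$ is GFF-like on $U$ and $z\in U$ is deterministic, then almost surely $(h,z)\in R_U$ and $\bar\eta^U_z(h)$ is the flow line of $h$ from $z$.
\item Let $(h,z)\in R_U$. For every domain $V$ with $z\in V\subset U$ and every untwisted conformal map $\phi\colon V\to\phi(V)$, we have $(h^\phi,\phi(z))\in R_{\phi(V)}$. Moreover, $\bar\eta^{\phi(V)}_{\phi(z)}(h^\phi)$ is the image under $\phi$ of the ray $\bar\eta^U_z(h)$ stopped on leaving $V$.
\end{enumerate}
\end{thm}

Part (ii) is deterministic. The flow line of angle $\theta$ is the flow line of $h+\theta\chi$, and $(h+\theta\chi)^\phi=h^\phi+\theta\chi$. So on one event of probability one, the coordinate change rule holds for all $V$ and $\phi$, for every rational pair $(z,\theta)$ and for Lebesgue-almost every pair $(z,\theta)$.

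The next statement involves no choice of version and no exceptional starting points. Define the \emph{flow line web} $\cW(h)$ to be the closure, in the space of curves in $U$, of the set of initial segments of the flow lines from points of $\QQ^2\cap U$.

\begin{thm}\label{thm:web}
Let $h$ and $h'$ be GFF-like on $U$ and $U'$, with an arbitrary joint law. Almost surely, the following holds for all domains $V\subset U$, $V'\subset U'$ and all untwisted conformal bijections $\phi\colon V\to V'$. If $h'|_{V'}=h^\phi$ modulo $2\pi\chi$, then $\phi$ maps the curves of $\cW(h)$ which lie in $V$ onto the curves of $\cW(h')$ which lie in $V'$.
\end{thm}

Both theorems come from the following general result, which assumes no Gaussian or Markov structure.

\begin{thm}\label{thm:general}
Let $F$ be an observable from a conformal type $\sX$ to a separated conformal type $\sY$. There are Borel sets $\Omega_U\subset\sX(U)$ and Borel maps $\bar F_U\colon\Omega_U\to\sY(U)$, indexed by domains, with the following properties.
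\begin{enumerate}[label=(\roman*)]
\item If a random element $x$ of $\sX(U)$ is compatible with $F$, then almost surely $x\in\Omega_U$ and $\bar F_U(x)=F_U(x)$.
\item For every $x\in\Omega_U$, every domain $V$ and every $f\in\Emb(V,U)$, we have $f^*x\in\Omega_V$ and $\bar F_V(f^*x)=f^*\bar F_U(x)$.
\end{enumerate}
\end{thm}

We also apply Theorem~\ref{thm:general} to LQG. Let $\gamma\in(0,2)$ and $Q=2/\gamma+\gamma/2$, and let $\mu_h$ be the $\gamma$-LQG area measure. Write $\phi\bullet h:=h\circ\phi^{-1}+Q\log|(\phi^{-1})'|$, and write $D(\cdot,\cdot;V)$ for the internal metric of $D$ on $V$.

\begin{thm}\label{thm:lqg}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $h$ and $h'$ be GFF-like on $U$ and $U'$, with an arbitrary joint law. Almost surely, for all domains $V\subset U$, $V'\subset U'$ and all conformal bijections $\phi\colon V\to V'$,
\[
\phi_*(\mu_h|_V)=\mu_{h'}|_{V'}\quad\Longleftrightarrow\quad \phi\bullet(h|_V)=h'|_{V'}.
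\]
\item There are Borel maps $h\mapsto\bar D^U_h$ with the following property. If $h$ is a GFF plus a continuous function on $U$, then almost surely $\bar D^U_h$ is its $\gamma$-LQG metric, and
\[
\bar D^{\phi(V)}_{\phi\bullet(h|_V)}(\phi(z),\phi(w))=\bar D^U_h(z,w;V)
\]
for every domain $V\subset U$, every conformal map $\phi$ on $V$ and all $z,w\in V$.
\end{enumerate}
\end{thm}

The implication from right to left in (i) is due to Sheffield and Wang \cite{SW}; we have not seen the other implication in the literature. The case $V=U$ of (ii) is the coordinate change statement of \cite[Theorem 1.1]{Dev}. Our proof uses neither result. On the other hand, it does not give the simultaneous convergence of explicit approximations which those papers establish. We also do not treat flow lines started on the boundary.

We now sketch the proof of Theorem~\ref{thm:general}. Suppose first that a locally compact group acts, and that $F(gx)=gF(x)$ almost surely for each $g$. The classical remedy, which goes back to Mackey \cite{Mac} (see also \cite[Appendix B]{Zim}), is to replace $F(x)$ by the value that $g^{-1}F(gx)$ takes for Haar-almost every $g$. That value exists almost surely by Fubini's theorem, and it is exactly equivariant because Haar measure is invariant. We follow this plan, which meets three obstacles.

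The first is that conformal maps form an infinite-dimensional family with no Haar measure, and Mackey's theory is known to fail for general Polish groups \cite{GTW}. However, we do not need a measure on the maps $\phi$ themselves. We need a measure on \emph{charts} $f$ which is invariant under $f\mapsto\phi\circ f$, for every $\phi$ that is conformal near the closure of the image of $f$. The charts may be rough at the boundary. Riemann maps onto the inside of a loop sampled from Werner's measure \cite{Wer} have this invariance. Werner himself describes his measure as a ``conformal Haar measure'' \cite[Section 2]{WerNotes}, and it is studied as a measure on univalent functions in \cite{CP}. Shavgulidze's quasi-invariant measures on diffeomorphisms \cite{Sha} rest on a similar loss of regularity.

The second is that a flow line can surround a hole of its domain, so simply connected charts do not see all of it. We therefore use several loops, and uniformize the region between them by a circular slit map. The resulting measure is built in Section~\ref{sec:haar}, and the Fubini argument is run in Section~\ref{sec:general}.

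The third concerns the applications. A flow line is only defined from a fixed point, and conformal maps move that point. In Section~\ref{sec:proofs} we handle this by making the starting point part of the input, and by showing that the web does not depend on the dense set used to define it.

\section{Preliminaries}

\subsection{Notation}

We write $W\Subset U$ if $\overline W$ is a compact subset of $U$. A disk is \emph{rational} if its center and radius are. Let $\cB$ be the countable family of domains which are finite unions of rational disks. For every compact subset $K$ of a domain $U$ there is $B\in\cB$ with $K\subset B\Subset U$.

We will use the following consequence of Rouch\'e's theorem.
\begin{equation}\label{eq:rouche}
\parbox{0.85\textwidth}{If $f_n\to f$ in $\Emb(V,U)$ and $K\subset f(V)$ is compact, then $K\subset f_n(V)$ for large $n$, and $f_n^{-1}\to f^{-1}$ uniformly on $K$ together with all derivatives.}
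\end{equation}

Let $\cC(U)$ be the space of continuous maps $[0,1]\to U$ modulo reparametrization, with the metric $d(P,P')=\inf_\sigma\sup_t|P(t)-P'(\sigma(t))|$, where $\sigma$ ranges over increasing homeomorphisms of $[0,1]$. The space $\cC(\CC)$ is Polish \cite{AB}, and $\cC(U)$ is an open subset of it.

Let $\cK(U)$ be the set of closed subsets of $\cC(U)$, with the $\sigma$-algebra generated by the events $\{A\cap N\neq\emptyset\}$ for $N$ open. This is a standard Borel space, and there are Borel maps $s_k$ such that $\{s_k(A):k\ge1\}$ is a dense subset of $A$ whenever $A\ne\emptyset$ \cite[Theorems 12.6 and 12.13]{Kec}.

We identify a ray in $U$ with the set of its initial segments. This set belongs to $\cK(U)$. Indeed, a convergent sequence of initial segments lies in a compact subset of $U$, so their terminal times stay away from $1$.

\subsection{Examples of conformal types}

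\begin{lemma}\label{lem:types}
Each of the following is a conformal type, and those in (a), (d) and (e) are separated.
\begin{enumerate}[label=(\alph*)]
\item $\cD'(U)$, with $f^*h=h\circ f+Q\log|f'|$.
\item $\cI(U)$, with $f^*h=h\circ f-\chi\arg f'$, for untwisted embeddings.
\item $U\sqcup\{\dagger\}$, with $f^*z=f^{-1}(z)$ if $z\in f(V)$ and $f^*z=\dagger$ otherwise.
\item Radon measures on $U$, with $(f^*\mu)(E)=\mu(f(E))$.
\item $\cK(U)$, with $f^*A=\{P\in\cC(V):f\circ P\in A\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Axioms \ref{ax:comp} and \ref{ax:sep} are immediate. The space $\cD'(U)$, with the $\sigma$-algebra generated by the pairings, is standard Borel because it is a Lusin space \cite{Sch}. We identify $\cI(U)$ with its Borel subset $\{0\le\langle h,\rho\rangle<2\pi\chi\}$, where $\rho$ is a fixed test function of integral one. It remains to check Axiom~\ref{ax:meas}.

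For a test function $\rho$ on $V$, the quantity $\langle h\circ f,\rho\rangle=\langle h,|(f^{-1})'|^2\rho\circ f^{-1}\rangle$ is Borel in $h$, and it is continuous in $f$ by \eqref{eq:rouche}. It is therefore jointly Borel. The function $\log|f'|$ is Borel in $f$, and so is the branch of $\arg f'$ which takes a value in $(-\pi,\pi]$ at a base point. This gives (a) and (b). The same argument gives (d), and (c) follows directly from \eqref{eq:rouche}.

For (e), note that $P\mapsto f\circ P$ is a homeomorphism of $\cC(V)$ onto an open subset of $\cC(U)$. Let $N\subset\cC(V)$ be open. By \eqref{eq:rouche}, the set $\{(f,P):P\in f\circ N\}$ is open in $\Emb(V,U)\times\cC(U)$. Since $f^*A$ meets $N$ exactly when $s_k(A)\in f\circ N$ for some $k$, this event is Borel in $(f,A)$.
\end{proof}

A product of two types is again a type. In (e), the pullback of a ray $\eta$ is empty if $\eta(0)\notin f(V)$. Otherwise it is the image under $f^{-1}$ of $\eta$ stopped on leaving $f(V)$, which is a ray in $V$.

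\begin{lemma}\label{lem:rays}
The set of pairs $(A,z)\in\cK(U)\times U$ such that $A$ is a ray started from $z$ is Borel.
\end{lemma}

\begin{proof}
Let $I(P)$ be the compact set of initial segments of a curve $P$. It depends continuously on $P$ in the Hausdorff metric. Consider the following Borel conditions on a nonempty $A$, where $s_k=s_k(A)$.
\begin{enumerate}[label=(\arabic*)]
\item For all $k$, the curve $s_k$ starts from $z$ and $I(s_k)\subset A$.
\item For all $j,k$, either $s_j\in I(s_k)$ or $s_k\in I(s_j)$.
\item No compact subset of $U$ contains all of the curves $s_k$.
\end{enumerate}
They hold if $A$ is a ray from $z$. Conversely, if they hold, we can select a sequence among the $s_k$ in which each curve extends the previous one, and which leaves every compact subset of $U$. This sequence defines a ray from $z$. The ray is contained in $A$ by (1), and it contains every $s_k$ by (2). It is closed, so it equals $A$.
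\end{proof}

\subsection{The GFF and its flow lines}

We normalize the GFF so that its covariance behaves like $-\log|z-w|$ near the diagonal. Let $h^0$ be a zero-boundary GFF on a bounded domain $D$, let $u$ be an independent random smooth function on $D$, and let $W\Subset D$. The Cameron--Martin theorem, applied to a cutoff of $u$, shows that $(h^0+u)|_W$ and $h^0|_W$ have equivalent laws. Together with the Markov property and the conformal invariance of the GFF, this has three consequences.
\begin{itemize}
\item In the definition of a GFF-like field, the disk can be replaced by any bounded domain containing $\overline W$.
\item For elements of $\cI(U)$, the reference field can also be taken to be the whole-plane GFF modulo $2\pi\chi$. We denote this field by $\bh$. Its law is translation invariant.
\item If $h$ is GFF-like and $f$ is deterministic, then $f^*h$ is GFF-like, for both types (a) and (b) of Lemma~\ref{lem:types}.
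\end{itemize}

The next proposition contains all that we need from imaginary geometry.

\begin{prop}[Miller--Sheffield \cite{MS4}]\label{prop:MS}
For each GFF-like $h$ on $U$ and each deterministic $z\in U$, the flow line $\eta^U_z(h)$ is almost surely a ray in $U$ started from $z$. It has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each bounded domain $B$ and each $z\in B$ there is a Borel map $G_{B,z}\colon\cI(B)\to\cK(B)$ such that, for every GFF-like $h$ on a domain $U\Supset B$, almost surely $G_{B,z}(h|_B)=\eta^U_z(h)|_B$.
\item For each deterministic untwisted embedding $f\colon V\to U$ and each deterministic $z\in V$, almost surely $\eta^V_z(f^*h)=f^*\eta^U_{f(z)}(h)$.
\end{enumerate}
\end{prop}

Let us indicate where these facts are found. Let $h$ be $\bh$, or a GFF with given boundary data on a domain with harmonically nontrivial boundary. By \cite[Theorem 1.1]{MS4}, there is a unique coupling of $h$ with a path from $z$ such that, given the path up to any stopping time, $h$ is a GFF off the path with flow line boundary conditions along it. By \cite[Theorem 1.2]{MS4}, the path is determined by $h$ modulo $2\pi\chi$. In the proof of these theorems, the coupling on a domain is induced from the whole-plane coupling by absolute continuity. Thus, until it leaves a relatively compact subdomain, the path is given by one and the same function of the restricted field, whatever the domain and the boundary data. This defines flow lines of GFF-like fields, and it gives (a), as well as (b) for inclusions.

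For a general $f$, it suffices to compare the two paths in (b) until they leave a domain $W$ with $z\in W\Subset V$. Choose a smooth domain $W'$ with $W\Subset W'\Subset V$. By (a) and absolute continuity, we may take $h$ to be a zero-boundary GFF on $f(W')$. Then $f^*h$ is a GFF on $W'$ with boundary data $-\chi\arg f'$. Flow line boundary conditions are preserved by \eqref{eq:rule}, so (b) follows from the uniqueness of the coupling.

\section{An invariant measure on conformal charts}\label{sec:haar}

This section constructs our substitute for Haar measure.

\begin{prop}\label{prop:haar}
There is a $\sigma$-finite measure space $(\cA,\fm)$, together with an admissible conformal bijection $f_a\colon S_a\to O_a$ between bounded domains for each $a\in\cA$, having the following properties. Write $\cA(U):=\{a:O_a\Subset U\}$.
\begin{enumerate}[label=(\roman*)]
\item\label{haar:meas} For each domain $U$ and each $B\in\cB$, the sets $\cA(U)$ and $\{a\in\cA(U):B\Subset S_a\}$ are measurable. On the latter set, $a\mapsto f_a|_B$ is a measurable map into $\Emb(B,U)$.
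\item\label{haar:inv} For each admissible conformal bijection $\phi\colon U\to U'$ there is a measure-preserving bijection $T_\phi\colon\cA(U)\to\cA(U')$ such that $S_{T_\phi a}=S_a$ and $f_{T_\phi a}=\phi\circ f_a$.
\item\label{haar:supp} For each compact subset $K$ of a domain $U$, we have $\fm\{a\in\cA(U):K\subset O_a\}>0$.
\end{enumerate}
\end{prop}

The construction has two inputs. The first is Werner's measure.

\begin{thm}[Werner \cite{Wer}]\label{thm:werner}
There is a $\sigma$-finite measure $\sW$ on simple loops in $\CC$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every conformal bijection $\phi\colon U\to U'$ between domains, which need not be simply connected, maps the restriction of $\sW$ to loops in $U$ onto its restriction to loops in $U'$.
\item For each annular region, the set of loops which stay in it and go around its hole has positive measure.
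\end{enumerate}
\end{thm}

Part (a) is Theorem 1 of \cite{Wer}. Part (b) follows from the asymptotics for thin annuli proved there, since every annular region contains thin ones. The underlying $\sigma$-algebra is generated by the events in (b). It contains $\{\ell\subset G\}$ for every open set $G$, so Borel functions of the compact set $\ell$ are measurable.

The second input is the circular slit theorem \cite[Chapter 15, Section 6]{Con}. Let $O$ be a bounded domain whose boundary consists of disjoint simple loops $\ell_0,\dots,\ell_n$, listed in any order. Let $z\in O$ and $|u|=1$. Then there is a unique conformal map $g$ from $O$ onto $\DD$ minus $n$ disjoint arcs of circles centered at $0$ such that $\ell_0$ corresponds to $\partial\DD$, $g(z)=0$, and $g'(z)/|g'(z)|=u$.

\begin{defn}\label{def:frame}
A \emph{frame} is a tuple $a=(\ell_0,\dots,\ell_n,z,u)$, where $n\ge0$, the $\ell_j$ are disjoint simple loops, $z$ lies on none of them, and $|u|=1$. We require that the component $O_a$ of $\CC\setminus\bigcup_j\ell_j$ containing $z$ be bounded and have boundary $\bigcup_j\ell_j$. We let $g_a\colon O_a\to S_a$ be the corresponding circular slit map, and put $f_a:=g_a^{-1}$.
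\end{defn}

\begin{lemma}\label{lem:measurable}
The set of frames is measurable, and so is the set of frames for which $g_a$ is untwisted. The function $(a,w)\mapsto g_a(w)$ is measurable on $\{w\in O_a\}$, and property \ref{haar:meas} of Proposition~\ref{prop:haar} holds for frames with admissible $g_a$.
\end{lemma}

\begin{proof}
A point is in the same component as $z$ exactly when the two can be joined by a polygonal path which avoids the loops and whose intermediate vertices are rational. It follows that the set of frames is measurable, as are the events $\{w\in O_a\}$, $\{O_a\Subset U\}$, and $\{K\subset O_a\}$ for $K$ compact.

Let $G$ be the Green's function of $O_a$ with pole at $z$, normalized so that $G(w)+\log|w-z|$ is harmonic. Let $\omega_j$ be the harmonic measure of $\ell_j$. Both are expectations of functionals of Brownian motion stopped on the loops, so they are measurable in $(a,w)$. If $e^{c_j}$ is the radius of the arc corresponding to $\ell_j$, then the maximum principle gives
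\begin{equation}\label{eq:slit}
\log|g_a|=-G+\sum_{j=1}^n c_j\omega_j .
\end{equation}
No arc surrounds the origin, so $\log|g_a|$ has zero flux through $\ell_i$ for each $i\geq1$. By Green's formula, this says that
\[
\sum_{j=1}^n c_j\int_{O_a}\nabla\omega_i\cdot\nabla\omega_j=-2\pi\omega_i(z),\qquad 1\le i\le n .
\]
The matrix on the left is positive definite, so the $c_j$ are measurable functions of $a$. We recover $g_a$ measurably from \eqref{eq:slit}, using the identity $g_a'/g_a=2\partial_w\log|g_a|$ and the normalization at $z$. The map $g_a$ is untwisted exactly when the integral of $g_a''/g_a'$ vanishes along every rational polygonal loop in $O_a$, which is a measurable condition.

Now let $K$ range over finite unions of closed rational disks. When $K\subset O_a$, we have $v\in g_a(K)$ exactly when $\inf_{w\in K\cap\QQ^2}|g_a(w)-v|=0$, so this event is measurable. Next, $B\Subset S_a$ exactly when there is some $K\subset O_a$ such that $g_a(K)$ contains every rational point of $B$. Finally, $f_a(v)$ lies in an open set $G'$ exactly when $v\in g_a(K)$ for some $K\subset G'\cap O_a$. Evaluation maps generate the Borel $\sigma$-algebra of $\Emb(B,U)$, so \ref{haar:meas} follows.
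\end{proof}

The next lemma is needed only when the admissible maps are the untwisted ones.

\begin{lemma}\label{lem:untwisted}
If $\ell_0$ is the outer boundary of $O_a$, then $g_a$ is untwisted.
\end{lemma}

\begin{proof}
The first homology of $O_a$ is generated by smooth counterclockwise simple loops $\sigma_1,\dots,\sigma_n$, where $\sigma_j$ encloses $\ell_j$ and no other boundary loop. The part of $O_a$ to the right of $\sigma_j$ is connected and accumulates on $\ell_0$. Its image is therefore connected, avoids the simple loop $g_a\circ\sigma_j$, and accumulates on $\partial\DD$. So the image lies outside that loop. Since $g_a$ preserves orientation, $g_a\circ\sigma_j$ is counterclockwise.

The tangent vectors of $\sigma_j$ and of $g_a\circ\sigma_j$ thus both have winding number one. By the chain rule, $g_a'$ has winding number zero along $\sigma_j$. Hence $g_a'$ has a holomorphic logarithm.
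\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:haar}]
Let $\cA$ be the set of frames for which $g_a$ is admissible. On frames with $n+1$ loops, define
\begin{equation}\label{eq:m}
\fm(da):=|g_a'(z)|^2\;\sW(d\ell_0)\cdots\sW(d\ell_n)\,d^2z\,du,
\end{equation}
where $du$ is the uniform measure on the unit circle, and sum over $n$. The density is positive and finite, so $\fm$ is $\sigma$-finite. Property \ref{haar:meas} is Lemma~\ref{lem:measurable}.

\emph{Proof of \ref{haar:inv}.} For $a\in\cA(U)$, put
\[
T_\phi a:=\Big(\phi(\ell_0),\dots,\phi(\ell_n),\,\phi(z),\,u\,\frac{|\phi'(z)|}{\phi'(z)}\Big).
\]
Since $O_a\Subset U$, the set $\phi(O_a)$ is a domain with compact closure in $U'$ and with boundary $\bigcup_j\phi(\ell_j)$. It is therefore the component of the complement of these loops which contains $\phi(z)$. So $T_\phi a$ is a frame, and $O_{T_\phi a}=\phi(O_a)$. Uniqueness of the slit map gives $g_{T_\phi a}=g_a\circ\phi^{-1}$, which is admissible. Thus $T_\phi$ maps $\cA(U)$ to $\cA(U')$, has inverse $T_{\phi^{-1}}$, and satisfies $f_{T_\phi a}=\phi\circ f_a$.

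By Theorem~\ref{thm:werner}(a), each factor $\sW$ in \eqref{eq:m} is preserved. For fixed $z$, the variable $u$ is rotated, which preserves $du$. Finally,
\[
|g_a'(z)|^2=|g_{T_\phi a}'(\phi(z))|^2\,|\phi'(z)|^2,
\]
and $|\phi'(z)|^2$ is the Jacobian of $z\mapsto\phi(z)$. Hence $T_\phi$ preserves $\fm$.

\emph{Proof of \ref{haar:supp}.} Choose a domain $N$ with $K\subset N\Subset U$ which is bounded by disjoint smooth simple loops $\lambda_0,\dots,\lambda_n$, with $\lambda_0$ outermost. Choose tubular neighborhoods $A_j$ of the $\lambda_j$. Take them thin enough that their closures are disjoint subsets of $U\setminus K$ and that $N_0:=N\setminus\bigcup_j\overline{A_j}$ is a domain.

Suppose that each $\ell_j$ stays in $A_j$ and goes around its hole, and that $z\in N_0$. The loops $\ell_1,\dots,\ell_n$ then lie inside $\ell_0$ and outside one another. So $a=(\ell_0,\dots,\ell_n,z,u)$ is a frame with outer loop $\ell_0$, and
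\[
K\subset N_0\subset O_a\subset N\cup\bigcup_jA_j\Subset U .
\]
By Lemma~\ref{lem:untwisted}, $a\in\cA$ for either class of admissible maps. By Theorem~\ref{thm:werner}(b), these frames form a set of positive measure.
\end{proof}

\section{From each fixed map to all maps}\label{sec:general}

We now prove Theorem~\ref{thm:general}. Fix $\sX$, $\sY$ and $F$ as in its statement, and write $f_{a,B}:=f_a|_B$. The idea is to accept $y$ as the value of the observable at $x$ if almost every chart gives the answer $y$.

\begin{defn}\label{def:matched}
Let $(x,y)\in\sX(U)\times\sY(U)$. A frame $a\in\cA(U)$ \emph{confirms} $(x,y)$ if
\begin{equation}\label{eq:confirm}
F_B(f_{a,B}^*x)=f_{a,B}^*y\qquad\text{for every $B\in\cB$ with $B\Subset S_a$.}
\end{equation}
Let $\Gamma_U$ be the set of pairs which are confirmed by $\fm$-almost every $a\in\cA(U)$.
\end{defn}

\begin{lemma}\label{lem:fubini}
The set $\Gamma_U$ is Borel. If a random element $x$ of $\sX(U)$ is compatible with $F$, then $(x,F_U(x))\in\Gamma_U$ almost surely.
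\end{lemma}

\begin{proof}
Let $E$ be the set of triples $(a,x,y)\in\cA(U)\times\sX(U)\times\sY(U)$ for which \eqref{eq:confirm} fails. For each $B$, both sides of \eqref{eq:confirm} are measurable in $(a,x,y)$, by Proposition~\ref{prop:haar}\ref{haar:meas} and Axiom~\ref{ax:meas}. Since $\sY(B)$ is standard Borel and $\cB$ is countable, $E$ is measurable. By Tonelli's theorem, $(x,y)\mapsto\fm\{a:(a,x,y)\in E\}$ is Borel. Its zero set is $\Gamma_U$.

Now let $x$ be compatible with $F$. For a fixed $a$, apply \eqref{eq:compatible} to the countably many deterministic embeddings $f_{a,B}$. This shows that $(a,x,F_U(x))\notin E$ almost surely. By Tonelli's theorem again, $\fm\{a:(a,x,F_U(x))\in E\}$ has expectation zero.
\end{proof}

\begin{lemma}\label{lem:pullback}
If $(x,y)\in\Gamma_U$ and $\phi\in\Emb(V,U)$, then $(\phi^*x,\phi^*y)\in\Gamma_V$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:haar}\ref{haar:inv} to the bijection $\phi\colon V\to\phi(V)$. For $a\in\cA(V)$, put $b:=T_\phi a\in\cA(\phi(V))\subset\cA(U)$. Then $S_b=S_a$, and $f_{b,B}=\phi\circ f_{a,B}$ whenever $B\Subset S_a$. By Axiom~\ref{ax:comp},
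\[
f_{a,B}^*(\phi^*x)=f_{b,B}^*x\qquad\text{and}\qquad f_{a,B}^*(\phi^*y)=f_{b,B}^*y .
\]
So $a$ confirms $(\phi^*x,\phi^*y)$ exactly when $b$ confirms $(x,y)$. The frames $b$ which fail to confirm $(x,y)$ form a null set, and $T_\phi$ preserves $\fm$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $(x,y)$ and $(x,y')$ both belong to $\Gamma_U$, then $y=y'$.
\end{lemma}

\begin{proof}
Fix a domain $W\Subset U$. By Proposition~\ref{prop:haar}\ref{haar:supp}, some $a\in\cA(U)$ with $\overline W\subset O_a$ confirms both pairs. Choose $B\in\cB$ with $f_a^{-1}(\overline W)\subset B\Subset S_a$. Then
\[
f_{a,B}^*y=F_B(f_{a,B}^*x)=f_{a,B}^*y'.
\]
Pulling back by the admissible embedding $f_a^{-1}|_W\colon W\to B$ gives $y|_W=y'|_W$. Since $W$ was arbitrary, Axiom~\ref{ax:sep} gives $y=y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\Omega_U$ be the projection of $\Gamma_U$ to $\sX(U)$. By Lemma~\ref{lem:unique}, $\Gamma_U$ is the graph of a function $\bar F_U\colon\Omega_U\to\sY(U)$. The projection is injective on the Borel set $\Gamma_U$, so $\Omega_U$ and $\bar F_U$ are Borel by the Lusin--Souslin theorem \cite[Theorem 15.1 and Corollary 15.2]{Kec}. Property (i) is Lemma~\ref{lem:fubini}, and property (ii) is Lemma~\ref{lem:pullback}.
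\end{proof}

The following consequence involves only the original observable.

\begin{cor}\label{cor:coupling}
Let $x\in\sX(U)$ and $x'\in\sX(U')$ be random elements, each compatible with $F$, with an arbitrary joint law. Almost surely, for every domain $V$, every $f\in\Emb(V,U)$ and every $\tilde f\in\Emb(V,U')$,
\[
f^*x=\tilde f^*x'\quad\Longrightarrow\quad f^*F_U(x)=\tilde f^*F_{U'}(x').
\]
\end{cor}

\begin{proof}
Work on the event that Theorem~\ref{thm:general}(i) holds for both $x$ and $x'$. By Theorem~\ref{thm:general}(ii), the two sides of the conclusion equal $\bar F_V(f^*x)$ and $\bar F_V(\tilde f^*x')$.
\end{proof}

\section{Proofs of Theorems \ref{thm:flow}, \ref{thm:web} and \ref{thm:lqg}}\label{sec:proofs}

In each case we exhibit an observable and check \eqref{eq:compatible}. The admissible maps are the untwisted embeddings in Sections~\ref{sec:flow} and~\ref{sec:web}, and all embeddings in Section~\ref{sec:lqg}.

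\subsection{Flow lines}\label{sec:flow}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Take $\sX(U)=\cI(U)\times(U\sqcup\{\dagger\})$ and $\sY(U)=\cK(U)$. We first choose a version of the flow line which is jointly Borel in the field and the starting point. Put $F_V(h,\dagger):=\emptyset$. For $z\in V$, let $F_V(h,z)$ be the closure in $\cC(V)$ of
\[
\bigcup_{B\in\cB:\ 0\in B,\ z+B\Subset V}\Big(z+G_{B,0}\big(h(z+\cdot)|_B\big)\Big),
\]
where $G_{B,0}$ is as in Proposition~\ref{prop:MS}(a). The closure meets an open set exactly when one of the countably many terms does. Each term is Borel in $(h,z)$ by Lemma~\ref{lem:types}, so $F_V$ is Borel.

Let $h$ be GFF-like on $V$ and let $z$ be deterministic. Apply Proposition~\ref{prop:MS}(a), together with (b) for a translation. Almost surely, the term indexed by $B$ consists of the initial segments of $\eta^V_z(h)$ which lie in $z+B$. Every initial segment lies in some such $z+B$. Hence
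\begin{equation}\label{eq:version}
F_V(h,z)=\eta^V_z(h)\qquad\text{almost surely.}
\end{equation}

Now let $h$ be GFF-like on $U$, and fix $z\in U$ and $f\in\Emb(V,U)$. If $z\notin f(V)$, then both sides of \eqref{eq:compatible} for the pair $(h,z)$ are almost surely empty. If $z\in f(V)$, they are almost surely equal by Proposition~\ref{prop:MS}(b) and \eqref{eq:version}, since $f^*h$ is GFF-like. So $(h,z)$ is compatible with $F$.

Let $\Omega_U$ and $\bar F_U$ be given by Theorem~\ref{thm:general}. Define
\[
R_U:=\{(h,z)\in\Omega_U: z\in U\text{ and }\bar F_U(h,z)\text{ is a ray started from }z\},
\]
and put $\bar\eta^U_z(h):=\bar F_U(h,z)$. The set $R_U$ is Borel by Lemma~\ref{lem:rays}. Part (i) follows from Theorem~\ref{thm:general}(i) and \eqref{eq:version}.

For (ii), apply Theorem~\ref{thm:general}(ii) to $f=\phi^{-1}\in\Emb(\phi(V),U)$. We have $f^*(h,z)=(h^\phi,\phi(z))$. Also, $f^*\bar\eta^U_z(h)$ is the image under $\phi$ of $\bar\eta^U_z(h)$ stopped on leaving $V$, which is a ray in $\phi(V)$ started from $\phi(z)$.
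\end{proof}

\subsection{The flow line web}\label{sec:web}

A conformal map does not preserve the rational points, so we need the following lemma.

\begin{lemma}\label{lem:dense}
Let $h$ be GFF-like on $V$. Fix $z\in V$ and a countable dense set $Z\subset V$. Almost surely, $\eta^V_z(h)$ is contained in the closure of $\bigcup_{w\in Z}\eta^V_w(h)$.
\end{lemma}

\begin{proof}
Let $N'\subset N$ be concentric open balls in $\cC(\CC)$, of radii $r$ and $2r$, such that all curves of $N$ lie in some domain $W\Subset V$. By separability, it suffices to prove the following for each such pair: almost surely, if $\eta^V_z(h)$ meets $N'$, then $\eta^V_w(h)$ meets $N$ for some $w\in Z$. By Proposition~\ref{prop:MS}(a), this event is a function of $h|_W$, and the function does not depend on the field. So we may replace $h$ by $\bh$, and the flow lines by those of $\bh$ in $\CC$.

Let $E$ be the Borel set of fields whose flow line from $z$ meets $N'$. We have
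\begin{equation}\label{eq:translate}
\mathbb P\big[\bh\in E,\ \bh(\cdot+t)\notin E\big]\to0\qquad\text{as }t\to0 .
\end{equation}
To see this, approximate $1_E$ in $L^1$ by a bounded continuous function of finitely many pairings. The approximation error is the same for $\bh(\cdot+t)$ as for $\bh$, by translation invariance. The pairings of $\bh(\cdot+t)$ are continuous in $t$, so \eqref{eq:translate} follows.

By Proposition~\ref{prop:MS}(b), almost surely $\eta^\CC_{z+t}(\bh)=t+\eta^\CC_z(\bh(\cdot+t))$. So if $|t|<r$ and $\bh(\cdot+t)\in E$, then $\eta^\CC_{z+t}(\bh)$ meets $N$. Letting $z+t$ tend to $z$ through $Z$ in \eqref{eq:translate} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:web}]
Let $\cW_V(h)$ be the closure in $\cC(V)$ of $\bigcup_{q\in\QQ^2\cap V}F_V(h,q)$, with $F_V$ as in Section~\ref{sec:flow}. This is an observable from $\cI$ to $\cK$. By \eqref{eq:version}, it almost surely equals the web when $h$ is GFF-like.

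Let $h$ be GFF-like on $U$ and fix $f\in\Emb(V,U)$. The map $P\mapsto f\circ P$ is a homeomorphism onto an open set, so pullback commutes with closure. By Proposition~\ref{prop:MS}(b), $f^*\cW_U(h)$ is therefore almost surely the closure of
\[
\bigcup_{w\in Z}\eta^V_w(f^*h),\qquad Z:=f^{-1}(\QQ^2\cap f(V)).
\]
Apply Lemma~\ref{lem:dense} to $f^*h$ in both directions, with the dense sets $Z$ and $\QQ^2\cap V$. It shows that this closure is almost surely $\cW_V(f^*h)$. So every GFF-like field is compatible with $\cW$. Now apply Corollary~\ref{cor:coupling} to the embedding $\phi^{-1}\colon V'\to U$ and the inclusion $V'\to U'$.
\end{proof}

\subsection{Liouville quantum gravity}\label{sec:lqg}

Here $\cD'$ denotes type (a) of Lemma~\ref{lem:types}. We use three known results.

\begin{enumerate}[label=(L\arabic*)]
\item\label{L:DS} \cite[Propositions 1.1 and 2.1]{DS} The measure $\mu_h=\lim_{\epsilon=2^{-k}\to0}\epsilon^{\gamma^2/2}e^{\gamma h_\epsilon(z)}\,d^2z$, where $h_\epsilon$ is the circle average, exists almost surely. For each fixed conformal map $f$, almost surely $\mu_{f^*h}=f^*\mu_h$. These statements are local, so they pass from the GFF to GFF-like fields.
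\item\label{L:BSS} \cite[Theorem 1.1]{BSS} If $h$ is a zero-boundary GFF on a bounded domain plus a random continuous function, then $h$ is almost surely determined by $\mu_h$.
\item\label{L:GM} \cite{GM1,GM2} There are measurable maps $h\mapsto D^U_h$, from $\cD'(U)$ to metrics on $U$ which induce the Euclidean topology, such that the following holds when $h$ is a GFF plus a continuous function. Almost surely, $D^U_h$ is a length metric. For each fixed $V\subset U$, almost surely $D^U_h(\cdot,\cdot;V)=D^V_{h|_V}$. For each fixed conformal map $\phi$ on $U$, almost surely $D^{\phi(U)}_{\phi\bullet h}(\phi(\cdot),\phi(\cdot))=D^U_h$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:lqg}(i)]
For each rational disk $B$, let $h^0$ be a zero-boundary GFF on a larger concentric disk. By the Markov property, $h^0|_B$ is a zero-boundary GFF on $B$ plus a harmonic function. So by \ref{L:DS} and \ref{L:BSS}, there are Borel maps $m_B$ and $r_B$ such that almost surely
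\[
m_B(h^0|_B)=\mu_{h^0}|_B\qquad\text{and}\qquad r_B(\mu_{h^0}|_B)=h^0|_B .
\]
By absolute continuity, the same identities hold for every GFF-like field on a domain containing $\overline B$.

Define $M_V(h)$ by gluing the measures $m_B(h|_B)$ over the rational disks $B\Subset V$. Define $H_V(\mu)$ by gluing the distributions $r_B(\mu|_B)$. In either case, take the value zero if the pieces disagree on some overlap. These are observables between types (a) and (d) of Lemma~\ref{lem:types}. For GFF-like $h$ on $V$, almost surely $M_V(h)=\mu_h$ and $H_V(\mu_h)=h$.

Let $h$ be GFF-like on $U$. By \ref{L:DS}, $h$ is compatible with $M$. For fixed $f\in\Emb(V,U)$, the field $f^*h$ is GFF-like, so almost surely
\[
H_V(f^*\mu_h)=H_V(\mu_{f^*h})=f^*h=f^*H_U(\mu_h).
\]
Thus $\mu_h$ is compatible with $H$. The same holds for $h'$. Corollary~\ref{cor:coupling} applied to $M$ gives the implication from right to left, and applied to $H$ it gives the converse.
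\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lqg}(ii)]
Let $\cM(U)\subset C(U\times U)$ be the set of length metrics on $U$ which induce the Euclidean topology, and put $f^*D:=D(f(\cdot),f(\cdot);f(V))$. We check that $\cM$ is a separated conformal type.

An internal metric agrees with the original length metric near the diagonal, so $f^*D\in\cM(V)$ and Axiom~\ref{ax:comp} holds. Axiom~\ref{ax:sep} holds because $D(z,w)=\inf_{W\Subset U}D(z,w;W)$.

For measurability, let $D$ be any metric inducing the Euclidean topology. The infimum of the $D$-lengths of paths in $f(V)$ from $f(z)$ to $f(w)$ equals
\begin{equation}\label{eq:chains}
\inf_{B\in\cB:\ z,w\in B\Subset V}\ \sup_{k\ge1}\ \inf\ \sum_i D\big(f(z_{i-1}),f(z_i)\big).
\end{equation}
Here the inner infimum is over finite chains from $z$ to $w$ whose steps are shorter than $1/k$ and whose intermediate points are rational points of $B$. One inequality comes from approximating a path by chains. The other comes from the Arzel\`a--Ascoli theorem in the compact set $f(\overline B)$. The expression \eqref{eq:chains} is Borel in $(f,D)$, which gives Axiom~\ref{ax:meas}.

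It remains to see that $\cM(U)$ is Borel. Let $(K_n)$ be a compact exhaustion of $U$. A metric $D\in C(U\times U)$ induces the Euclidean topology exactly when $D(K_n,U\setminus K_{n+1})>0$ for all $n$, which is a Borel condition. Such a $D$ is a length metric exactly when it agrees with \eqref{eq:chains}, for $f=\id$, at all rational pairs. Indeed, other pairs are reached by concatenating paths along rapidly convergent rational sequences.

Let $F_U(h):=D^U_h$ when this is a length metric, and let $F_U(h)$ be the internal Euclidean metric of $U$ otherwise. Let $h$ be a GFF plus a continuous function on $U$, and fix $f\in\Emb(V,U)$. Applying \ref{L:GM} first to the subdomain $f(V)$ and then to the map $f^{-1}$ on it gives \eqref{eq:compatible}. The claim now follows from Theorem~\ref{thm:general}, with $\bar D^U:=\bar F_U$ on $\Omega_U$ and $\bar D^U:=F_U$ elsewhere.
\end{proof}

\end{document}
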